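\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathcal{F}}

\title{A short proof of the corrected Brownian approximation\\
for boundary crossing problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keener found the terms of order $1/\sqrt n$ in the Brownian approximation
for a random walk stopped at a curved boundary. This paper gives a short
proof of his theorem. From fluctuation theory it needs only the limit law
for the excess over a flat boundary, with no rate of convergence. The proof
also weakens the hypotheses: the steps need only be non-arithmetic with a
finite third moment.
\end{abstract}

\section{Introduction and main results}

Consider a random walk $S_k=X_1+\cdots+X_k$, $S_0=0$, whose steps are
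independent copies of a variable $X$ with $EX=0$ and $EX^2=1$. Write $W_n$
for the linear interpolation of the points $(k/n,S_k/\sqrt n)$ and $W$ for
standard Brownian motion. Given a boundary $b$ with $b(0)>0$, put
$b_k=\sqrt n\,b(k/n)$ and
\[
N=\inf\{k\ge0: S_k\ge b_k\},\qquad \tau_n=N/n,\qquad
\tau_0=\inf\{t\ge0: W(t)\ge b(t)\}.
\]
Throughout, $\tau_0<\infty$ almost surely. The problem is to expand
$Ef(\tau_n,W_n(\tau_n))$ about its limit $Ef(\tau_0,W(\tau_0))$. One
correction comes from the skewness of $X$, and another from the excess
\[
R_n=S_N-b_N .
\]
The second involves the constant
\[
\rho=\frac{ES_{T_0}^2}{2ES_{T_0}},\qquad T_0=\inf\{k>0:S_k\ge0\}.
\]

For linear boundaries, corrections of this kind go back to
Siegmund~\cite{si79}; see Denisov, Tarasov and Wachtel~\cite{dtw26} for
recent work on walks conditioned to stay positive. For curved boundaries,
Hogan showed in 1984 that $R_n$ and $\tau_n$ have a joint limit law under
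which they are independent, and Keener~\cite{ke13} obtained the expansion
considered here. (Attributions to Hogan follow the account in~\cite{ke13}.)
Gobet and Menozzi~\cite{gm10} derive an analogous expansion for stopped
Euler schemes, which have Gaussian steps, from such a joint limit law and a
moment bound for the excess.

The expansion is expressed through the function
\[
u(t,x)=Ef\bigl(\tau,b(\tau)\bigr),\qquad
\tau=\inf\{s\ge t:x+W(s-t)\ge b(s)\},
\]
defined for $t\ge0$ and $x\le b(t)$. Thus $u(0,0)=Ef(\tau_0,W(\tau_0))$,
and $u=f$ on the boundary. By the Markov property, $u$ evaluated along the
stopped Brownian path is a martingale. With the smoothness assumed below,
It\^o's formula then gives
\begin{equation}\label{heat}
u_t+\tfrac12u_{xx}=0,\qquad x<b(t).
\end{equation}
Finally, set $\Delta(t)=f_x(t,b(t))-u_x(t,b(t)-)$.

\begin{thm}\label{main}
Suppose that:
\begin{enumerate}
\item $EX=0$, $EX^2=1$, $E|X|^3<\infty$, and $X$ is non-arithmetic, that
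is, $P(X\in\lambda\mathbb Z)<1$ for every $\lambda>0$.
\item The family $\{\tau_n:n\ge1\}$ is uniformly integrable.
\item $b(0)>0$, and $b$ is differentiable with $L=\sup|b'|<\infty$.
\item $f$ has bounded continuous partial derivatives of orders $0$, $1$
and $2$.
\item $u$ is bounded and continuous on $\{x\le b(t)\}$, and so are $u_t$,
$u_{tt}$ and $\partial_x^ju$, $1\le j\le4$, on $\{x<b(t)\}$.
\end{enumerate}
Then, as $n\to\infty$,
\begin{align*}
Ef(\tau_n,W_n(\tau_n))={}&Ef(\tau_0,W(\tau_0))
+\frac{EX^3}{6\sqrt n}\,E\int_0^{\tau_0}u_{xxx}(t,W(t))\,dt\\
&+\frac{\rho}{\sqrt n}\,E\Delta(\tau_0)+o(1/\sqrt n).
\end{align*}
\end{thm}

Theorem~1.1 of \cite{ke13} has the same conclusion, but assumes
$EX^4<\infty$ and Cram\'er's condition
$\limsup_{|t|\to\infty}|Ee^{itX}|<1$. An arithmetic law violates that
condition, so Keener's theorem is contained in Theorem~\ref{main}.

The five assumptions are in force from now on. Write
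$M=\sup_nE\tau_n<\infty$, and let $\F_k$ be the $\sigma$-field generated by
$X_1,\ldots,X_k$. The letter $C$ denotes constants that depend only on $b$,
$f$ and the law of $X$. Since $u_{xx}$ is bounded, $u_x(t,b(t)-y)$
converges uniformly in $t$ as $y\downarrow0$, so $\Delta$ is bounded and
continuous.

By the theorems of Donsker and Skorokhod (see \cite{bi99}), there are
versions of $W_n$ and $W$ for which, almost surely,
\begin{equation}\label{donsker}
W_n\to W\ \text{locally uniformly},\qquad \tau_n\to\tau_0 .
\end{equation}
The second limit follows from the first. If $t<\tau_0$, then $b-W$ has a
positive minimum on $[0,t]$, so $\tau_n>t$ eventually. In the other
direction, the strong Markov property and
$\limsup_{s\downarrow0}W(s)/s=\infty$ give times $t>\tau_0$ arbitrarily
close to $\tau_0$ with $W(t)>b(t)$. For each of these,
$\tau_n\le\lceil nt\rceil/n$ eventually.

The proof starts by continuing $u$ across the boundary with the
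higher-order reflection of Hestenes~\cite{he41}. Let $U(t,x)=u(t,x)$ for
$x\le b(t)$. For $y>0$, writing $b$ for $b(t)$, let
\[
U(t,b+y)=4u(t,b)-6u(t,b-y)+4u(t,b-2y)-u(t,b-3y).
\]
Values and three $x$-derivatives match at the boundary, because
$4-6+4-1=1$ and $-6(-1)^j+4(-2)^j-(-3)^j=1$ for $j=1,2,3$. Hence $U$, $U_x$,
$U_{xx}$ and $U_{xxx}$ are bounded and Lipschitz in $x$ on the whole line,
uniformly in $t$.

As a function of $y$, the difference $(f-U)(t,b(t)+y)$ has value $0$ and
slope $\Delta(t)$ at $y=0$, and its first two derivatives are bounded. For
$y\ge0$ it is therefore within $C\min\{y,y^2\}$ of $\Delta(t)y$. Taking
$t=\tau_n$ and $y=R_n/\sqrt n$ gives
\begin{equation}\label{split}
\Bigl|Ef(\tau_n,W_n(\tau_n))-EU(\tau_n,W_n(\tau_n))
-\frac{ER_n\Delta(\tau_n)}{\sqrt n}\Bigr|
\le\frac{C}{\sqrt n}\,E\min\Bigl\{R_n,\frac{R_n^2}{\sqrt n}\Bigr\}.
\end{equation}

Section~\ref{sec:U} treats the term with $U$ by a telescoping sum, as in
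\cite{ke13}. The extension used there matches only one derivative, which
leaves an error near the boundary that has to be summed along the path.
With $U$ there is no such error.

Section~\ref{sec:R} treats the excess. Keener does this with a second
telescoping sum, which requires a remainder estimate in the renewal
theorem, a local limit theorem, and a bound on visits to intervals of
length $O(1/\sqrt n)$. None of these is needed here. We return instead to
Hogan's idea of conditioning at a slightly lower boundary, a device
familiar from nonlinear renewal theory (Lai and Siegmund~\cite{ls77}). The
argument is short because one estimate, Lemma~\ref{ui}, controls the excess
over the lower boundary, justifies taking expectations in the limit, and
bounds the right side of \eqref{split}.

\section{An approximation for $EU(\tau_n,W_n(\tau_n))$}\label{sec:U}

Put $U_n(t,x)=U(t,x-L/n)$. The shift keeps each time step below the
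boundary, so the extension need not be smooth in $t$.

\begin{lem}\label{step}
Uniformly in $t\ge0$ and $x<b(t)$,
\[
EU_n\Bigl(t+\frac1n,x+\frac X{\sqrt n}\Bigr)-U_n(t,x)
=\frac{EX^3}{6n^{3/2}}\,u_{xxx}\Bigl(t+\frac1n,x-\frac Ln\Bigr)
+o(n^{-3/2}).
\]
\end{lem}

\begin{proof}
Let $t'=t+1/n$ and $x'=x-L/n$, so that $x'<b(s)$ for all $s\in[t,t']$.
Below, $u$ and its derivatives are evaluated at $(t',x')$. Taylor's formula
in time, together with \eqref{heat}, gives
\[
U(t,x')=u-\frac{u_t}{n}+O(n^{-2})=u+\frac{u_{xx}}{2n}+O(n^{-2}).
\]
Since $U_{xxx}$ is bounded and Lipschitz in $x$, the cubic Taylor expansion
of $U(t',x'+h)$ in $h$ has error at most $C|h|^3\min\{1,|h|\}$. Thus
\[
EU\Bigl(t',x'+\frac X{\sqrt n}\Bigr)
=u+\frac{u_{xx}}{2n}+\frac{EX^3}{6n^{3/2}}u_{xxx}
+O(n^{-3/2})\,E\Bigl[|X|^3\min\Bigl\{1,\frac{|X|}{\sqrt n}\Bigr\}\Bigr].
\]
The last expectation is $o(1)$ by dominated convergence. Subtracting the
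two displays proves the lemma.
\end{proof}

\begin{thm}\label{thmU}
As $n\to\infty$,
\[
EU(\tau_n,W_n(\tau_n))=u(0,0)
+\frac{EX^3}{6\sqrt n}\,E\int_0^{\tau_0}u_{xxx}(t,W(t))\,dt+o(1/\sqrt n).
\]
\end{thm}

\begin{proof}
Sum the increments of $U_n(k/n,S_k/\sqrt n)$ over $0\le k<N$. They are
bounded and $EN\le Mn$, so expectations may be taken term by term. Since
$\{k<N\}\in\F_k$, conditioning on $\F_k$ and applying Lemma~\ref{step}
gives
\[
EU_n(\tau_n,W_n(\tau_n))-U_n(0,0)=\frac{EX^3}{6\sqrt n}\,EI_n+o(1/\sqrt n),
\]
where
\[
I_n=\int_0^{\tau_n}u_{xxx}\Bigl(\frac{\lfloor nt\rfloor+1}{n},\,
W_n\Bigl(\frac{\lfloor nt\rfloor}{n}\Bigr)-\frac Ln\Bigr)\,dt .
\]
On the left, $U_n$ may be replaced by $U$, because $|U_n-U|\le C/n$. For
the versions in \eqref{donsker}, the integrand is bounded and tends to
$u_{xxx}(t,W(t))$ for each $t<\tau_0$. So
$I_n\to\int_0^{\tau_0}u_{xxx}(t,W(t))\,dt$ almost surely. The means
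converge too, since $|I_n|\le C\tau_n$ and the $\tau_n$ are uniformly
integrable.
\end{proof}

\section{An approximation for $ER_n\Delta(\tau_n)$}\label{sec:R}

\begin{thm}\label{thmR}
As $n\to\infty$, $(\tau_n,R_n)\Rightarrow(\tau_0,R)$, where $R$ is
independent of $\tau_0$ and has mean $\rho<\infty$. Moreover,
$ER_n\Delta(\tau_n)\to\rho E\Delta(\tau_0)$.
\end{thm}

The proof uses the following classical form of the renewal theorem; see
Feller~\cite[Sections XI.4 and XVIII.5]{fe71}, or
\cite[Section 2.1]{mv20} for this formulation. For a non-arithmetic walk
with mean zero and finite variance, the first strictly positive value $H$
is integrable, and with $\nu(x)=\inf\{k\ge0:S_k\ge x\}$,
\begin{equation}\label{renewal}
S_{\nu(x)}-x\Rightarrow R\quad\text{as }x\to\infty,
\end{equation}
where $R$ has density $P(H>y)/EH$, $y>0$. The walk starts afresh if
$S_{T_0}=0$, so $H$ is distributed as $S_{T_0}$ given $S_{T_0}>0$. Hence
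$ER=EH^2/(2EH)=\rho$.

For $0\le a<b_0$, define the crossing time and excess for the boundary
lowered by $a$:
\[
N(a)=\inf\{k\ge0:S_k\ge b_k-a\},\qquad R_n(a)=S_{N(a)}-b_{N(a)}+a .
\]
Then $1\le N(a)\le N$ and $R_n(0)=R_n$. For $a=0$, the next lemma
corresponds to Corollary~2.5 of \cite{ke13}, and the bound \eqref{green} is
due to Hogan and Keener \cite[Lemma 2.2]{ke13}. Both are proved directly
here.

\begin{lem}\label{ui}
The variables $R_n(a)$, $n\ge1$, $0\le a<b_0$, are uniformly integrable.
\end{lem}

\begin{proof}
Let $\sigma=N(a)$, $Z_k=b_k-a-S_k$ and
$G(y)=\sum_{k\ge0}P(k<\sigma,\,Z_k\le y)$. The central limit theorem gives
$\gamma>0$ and an integer $d_0\ge1$ such that
$P(S_{d^2}\ge(1+L)d)\ge\gamma$ for all integers $d\ge d_0$. If
$d_0\le d\le\sqrt n$, the boundary rises by at most $Ld$ in $d^2$ steps, so
\[
\gamma\,P(k<\sigma,\,Z_k\le d)\le P(k<\sigma\le k+d^2).
\]
At most $d^2$ values of $k$ satisfy $k<\sigma\le k+d^2$, so summing over
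$k$ gives $G(d)\le d^2/\gamma$. If $d>\sqrt n$, then
$G(d)\le EN\le Md^2$. Since $G$ is non-decreasing, the choice
$d=d_0\lceil y\rceil$ yields
\begin{equation}\label{green}
G(y)\le Cy^2,\qquad y\ge1 .
\end{equation}

Now let $Y_k=X_{k+1}+L$, which is independent of $\F_k$. On
$\{\sigma=k+1\}$, the non-negative variables $Z_k$ and $R_n(a)$ have sum
$Z_k-Z_{k+1}\le Y_k$, so each is at most $Y_k$. Hence, for $r\ge1$,
\begin{align*}
E[R_n(a);R_n(a)>r]
&\le\sum_{k\ge0}E[Y_k;\,Y_k>r,\ k<\sigma,\ Z_k\le Y_k]\\
&=E[Y_0\,G(Y_0);\,Y_0>r]\le C\,E[Y_0^3;\,Y_0>r].
\end{align*}
The last bound does not depend on $n$ or $a$, and it vanishes as
$r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmR}]
Let $a=n^{1/8}$, $m=n^{1/3}$ and $\epsilon=Lm/\sqrt n$, with $n$ so large
that $a<b_0$. Thus $a\to\infty$, $a/\sqrt m\to0$ and $\epsilon\to0$.
Restart the walk at $\sigma=N(a)$: the process
$S'_j=S_{\sigma+j}-S_\sigma$ is a copy of $S$ independent of $\F_\sigma$.
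We compare the curved boundary with a flat one, setting
\[
D=b_\sigma-S_\sigma-\epsilon,\qquad
\nu=\inf\{j\ge0:S'_j\ge D\},\qquad R'=S'_\nu-D .
\]
The level $D=a-R_n(a)-\epsilon$ is $\F_\sigma$-measurable, and
$D\to\infty$ in probability by Lemma~\ref{ui}. For bounded continuous $g$
and $h$, \eqref{renewal} therefore gives $E[g(R')\mid\F_\sigma]\to Eg(R)$
in $L^1$, and so
\begin{equation}\label{factor}
E[h(\sigma/n)g(R')]=Eh(\sigma/n)\,Eg(R)+o(1).
\end{equation}
In particular $R'\Rightarrow R$, and since $R>0$ almost surely,
$P(R'\ge2\epsilon)\to1$. Also $D\le a=o(\sqrt m)$, so by Donsker's theorem
\[
P(\nu\le m)\ge P\Bigl(\max_{j\le m}S_j\ge a\Bigr)\to1 .
\]

For $0\le j\le m$ we have $|b_{\sigma+j}-b_\sigma|\le\epsilon$, and hence
\[
S'_j-D-2\epsilon\le S_{\sigma+j}-b_{\sigma+j}\le S'_j-D .
\]
On $\{\nu\le m,\,R'\ge2\epsilon\}$, the middle term is thus negative for
$j<\nu$ and non-negative for $j=\nu$. Since $N\ge\sigma$, on this event
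$N=\sigma+\nu$ and $|R_n-R'|\le2\epsilon$. Consequently
\[
(\tau_n,R_n)-(\sigma/n,R')\to0\quad\text{in probability}.
\]
By \eqref{donsker}, it follows that $\sigma/n\Rightarrow\tau_0$. Then
\eqref{factor} shows that $(\sigma/n,R')$, and with it $(\tau_n,R_n)$,
converges in law to $(\tau_0,R)$ with independent components.

By Lemma~\ref{ui}, $\rho=ER<\infty$. As $\Delta$ is bounded and continuous,
the variables $R_n\Delta(\tau_n)$ are uniformly integrable and converge in
law to $R\Delta(\tau_0)$. Their means therefore tend to
$\rho E\Delta(\tau_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For every $r>0$,
\[
E\min\{R_n,R_n^2/\sqrt n\}\le r^2/\sqrt n+E[R_n;R_n>r].
\]
So by Lemma~\ref{ui} the right side of \eqref{split} is $o(1/\sqrt n)$.
Substituting Theorems~\ref{thmU} and~\ref{thmR} in the left side gives the
expansion.
\end{proof}

\end{document}
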